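\documentclass[preprint,tightenlines,prb,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Sharp bounds on the precession of a marble rolling on a warped spandex fabric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of the angular separation between successive apocenters for a marble rolling on a warped spandex fabric. We use the full rolling equations, with no expansion in the slope or the eccentricity. For a solid marble launched from an apocenter with no spin about the surface normal, or with spin in an explicit interval, we prove that the separation lies strictly between $180^\circ$ and $360^\circ\sqrt{7/2}\approx673.5^\circ$, and that every value in between occurs. The same bounds hold on every funnel with $|rz''|\le z'$. The known minimum of $197^\circ$ holds at all slopes for nearly circular orbits, but fails at finite eccentricity. The divergence previously predicted deep in the well is absent for these launches. Lastly, we show that above a critical spin the fabric has an innermost stable circular orbit, at which the separation diverges with the same exponent as in general relativity.
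\end{abstract}
\maketitle

\section{Introduction}

A marble circling a weight on a stretched fabric is a standard classroom model of an orbit in general relativity (GR). One feature that invites comparison is the precession, measured by the azimuthal angle $\Delta\phi$ between successive apocenters. This angle is $360^\circ$ for a Kepler ellipse. About a Schwarzschild mass it exceeds $360^\circ$ and grows without bound near the innermost stable circular orbit. It is natural to ask which values the marble can produce.

White and Walker found the approximate shape of the fabric and the periods of circular orbits on it.\cite{WW} Lemons and Lipscombe obtained the shape variationally and allowed for a pre-stretch,\cite{LL} and Middleton and Langston included the weight of the fabric.\cite{ML} Nauenberg then treated nearly circular orbits on general funnels.\cite{Nau} Combining these results, Middleton and Weller predicted a minimal separation of about $197^\circ$ on a shallow fabric, and a separation that diverges like $1/r_0$ as the mean radius $r_0$ shrinks in a deep well.\cite{MW} Their analysis is of first order in the eccentricity and requires the slope to be very small or very large. It also uses the scalar approximation, which ignores the marble's spin about the surface normal.

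The equations that retain this spin go back to Routh, who reduced them to quadratures and studied small oscillations about steady motions.\cite{Routh} Later authors established quasi-periodicity,\cite{Her,Zen} a Hamiltonian form,\cite{BMK} and general stability criteria for circular orbits.\cite{DFS} The motion in a cone is known explicitly,\cite{Campos,BIKM} and White showed that spin affects the orbits in classroom funnels.\cite{White} Inside a vertical cylinder, a solid ball oscillates vertically once every $\sqrt{7/2}$ revolutions.\cite{BMK,golf} For a sliding particle, the classical model of a bound valid at all amplitudes is the Puiseux--Halphen inequality for the spherical pendulum, $180^\circ<\Delta\phi<360^\circ$.\cite{Kohn,Synge} We know of no earlier bound of this kind for a rolling ball on the fabric or on a general class of funnels.

Here we remove all three approximations of Middleton and Weller. For a solid marble launched from an apocenter with zero or moderate spin, we prove that
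\be\label{window}
180^\circ<\Delta\phi<360^\circ\sqrt{7/2}
\ee
for every slope, central mass and eccentricity, and that neither constant can be improved. The precise hypotheses are Eqs.~\eqref{class} and \eqref{launch}. Throughout, the surface is fixed and the marble rolls on it without slipping, dissipation or loss of contact.

In Sec.~\ref{sec:eq} we reduce the rolling equations to an orbital equation, and find a range of spins that is preserved as the marble descends. In Sec.~\ref{sec:min} we prove the lower bound and show that it is approached in the small slope regime. In Sec.~\ref{sec:max} we prove the upper bound, in a stronger form that depends on the eccentricity, and show that it is approached in the large slope regime. The appendix treats rapidly spinning marbles and compares them with orbits in GR. Angles in formulas are in radians unless marked.

\section{Elliptical-like orbits of a spinning marble on a cylindrically-symmetric surface}\label{sec:eq}

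Consider a marble of mass $m$, radius $b$ and moment of inertia $kmb^2$, with $k>0$. Set
\be
\lambda=\frac{k}{1+k},\qquad \gamma=\frac{g}{1+k},
\ee
so that $\lambda=2/7$ for a solid marble. Its center moves on a smooth surface $z(r)$ with slope $z'=\tan\theta>0$. We write
\be
c=\cos\theta,\qquad s=\sin\theta,\qquad p=\frac{rz''}{z'}.
\ee
The principal curvatures along the meridian and the parallel are $\kappa_1=pc^2s/r$ and $\kappa_2=s/r$.

Let $\mathbf e_1$ be the uphill unit tangent to the meridian and $\mathbf n=\mathbf e_1\times\mathbf e_\phi$ the upward normal. Write the velocity of the center as $\mathbf V=-v\,\mathbf e_1+u\,\mathbf e_\phi$. Rolling requires the angular velocity to satisfy $b\boldsymbol\omega=\mathbf n\times\mathbf V+w\,\mathbf n$, which defines the spin $w$. Eliminating the contact force between the force and torque equations gives
\be
k\frac{d}{dt}(\mathbf n\times\mathbf V+w\,\mathbf n)=-\mathbf n\times(\dot{\mathbf V}+g\,\mathbf e_z).
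\ee
The normal part of this equation is $\dot w=\mathbf n\cdot(\mathbf V\times\dot{\mathbf n})$. The tangential part says that $\dot{\mathbf V}+\gamma\mathbf e_z-\lambda w\,\mathbf n\times\dot{\mathbf n}$ is normal to the surface. With $\dot{\mathbf n}=\kappa_1v\,\mathbf e_1-\kappa_2u\,\mathbf e_\phi$, we obtain Routh's equations in the form
\begin{align}
\dot v&=\gamma s-\frac ur\,(cu+\lambda sw),\label{vdot}\\
\dot u&=\frac vr\,(cu+\lambda pc^2sw),\qquad
\dot w=\frac vr\,s(1-pc^2)\,u,\label{uwdot}
\end{align}
with $\dot r=-cv$ and $\dot\phi=u/r$. The scalar approximation results from setting $\lambda=0$ here while keeping $\gamma=5g/7$.

Let the subscript $a$ denote values at an apocenter, and put $\tau=\ln(r_a/r)$, which increases inward. Subscripts $\tau$, $X$ and $\phi$ on scalars will denote derivatives. Since $\dot\tau=cv/r$, Eq.~\eqref{uwdot} becomes the linear system
\be\label{routh}
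u_\tau=u+\lambda pcs\,w,\qquad w_\tau=(1-pc^2)\frac sc\,u .
\ee
Thus, as Routh observed, $u$ and $w$ are functions of $r$ alone along a given orbit.

The system simplifies in the variables
\be
B=\frac uc,\qquad D=cu+\lambda sw,\qquad \chi=\frac DB=c^2+\lambda sc\,\frac wu .
\ee
Using $c_\tau=ps^2c$ and $s_\tau=-psc^2$, we find
\be\label{BD}
B_\tau=(1-p)B+pD,\qquad D_\tau=QB,
\ee
where
\be\label{Q}
Q=\lambda+(1-\lambda)c^2(1+ps^2)=1-(1-\lambda)s^2(1-pc^2).
\ee
While $u>0$, we may define a new radial coordinate and a gravitational term,
\be
X=\int_0^\tau B\,d\tau,\qquad G=\frac{\gamma rz'}{B}.
\ee
We have $\dot X=uv/r$ and $(\ln rz')_\tau=-(1+p)$, and Eq.~\eqref{BD} gives $(\ln B)_\tau=1-p+p\chi$. Hence the exact orbital equations are
\be\label{orbit}
X_\phi=v,\qquad v_\phi=G-D,\qquad D_X=Q,\qquad G_X=-(2+p\chi)\frac GB .
\ee

A circular orbit has $G=D$. Linearizing Eq.~\eqref{orbit} about it shows that $\Delta\phi\to2\pi/\nu$ for neighboring orbits, where the precession parameter obeys
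\be\label{nu}
\nu^2=Q+\chi(2+p\chi).
\ee
This is the classical small-oscillation condition\cite{Routh,DFS} in our variables. For a cone ($p=0$) it agrees with Ref.~\onlinecite{BIKM}. For $\lambda=0$ it reduces to the formula $\nu^2=c^2(3+p)$ of Refs.~\onlinecite{Nau,MW}.

\subsection{The slope of the fabric}

A fabric of modulus $E$ and areal density $\sigma_0$, carrying a central mass $M$, has a slope determined by\cite{ML}
\be\label{shape}
rz'(1-c)=\alpha(M+\pi\sigma_0r^2),\qquad \alpha=\frac{g}{2\pi E}.
\ee
There is no need to solve this equation. Since $d[z'(1-c)]/dz'=1-c^3$, logarithmic differentiation gives
\be\label{pfab}
p=\frac1N\,\frac{\pi\sigma_0r^2-M}{\pi\sigma_0r^2+M},\qquad N=1+c+c^2 .
\ee
Thus $|p|\le1/N$ at every slope. To prove Eq.~\eqref{window} we need only the weaker property
\be\label{class}
z'>0,\qquad |rz''|\le z',\qquad\text{that is,}\quad |p|\le1 .
\ee
The extreme cases are the logarithmic funnel and the paraboloid. By Eq.~\eqref{Q}, every such surface has
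\be\label{Qb}
\lambda<Q<1 .
\ee

Property \eqref{class} does not depend on the linear elastic law. If the meridional tension $T$ is a function of the stretch $1/c$, vertical force balance reads $2\pi rz'\,cT=g(M+\pi\sigma_0r^2)$. The same differentiation gives $|p|\le1$ whenever $cT$ is a nondecreasing function of the stretch. This covers a pre-stretch, and a modulus that increases with the stretch.

Nor does the property require a small marble. The center lies on a parallel surface, with the same $\theta$ and with curvatures $\kappa_i/(1-b\kappa_i)$. This multiplies $p$ by $(1-b\kappa_2)/(1-b\kappa_1)$, which lies in $(0,1]$ wherever the marble fits, since there $\kappa_1\le\kappa_2<1/b$. The bounds below therefore hold for a marble of finite size. In the explicit formulas and limits on the fabric, we neglect $b$, as is done in Ref.~\onlinecite{MW}.

\subsection{The launch conditions and the angular separation}

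We consider a marble that leaves an apocenter with $u_a>0$ and
\be\label{launch}
-\cot\theta_a<\frac{\lambda w_a}{u_a}<\tan\theta_a,\qquad\text{equivalently}\quad 0<\chi_a<1 .
\ee
This includes the \emph{spinless launch} $w_a=0$ at every slope. Even then, the marble acquires spin as it descends.

The condition \eqref{launch} is preserved during the descent. With $F=B-D$, Eq.~\eqref{BD} reads
\be
D_\tau=Q(D+F),\qquad F_\tau=(1-Q)D+(1-Q-p)F .
\ee
Both $D$ and $F$ start out positive. While they remain so, Eqs.~\eqref{class} and \eqref{Qb} give $D_\tau>0$ and $F_\tau\ge-F$, so neither can reach zero. Therefore, for all $r\le r_a$,
\be\label{inv}
u>0,\qquad D>0,\qquad 0<\chi<1,\qquad B_\tau=D+(1-p)F\ge D .
\ee
In particular, $2+p\chi>1$, so $G$ is a decreasing function of $X$.

Equation \eqref{orbit} integrates to
\be
v^2=2\int_0^X(G-D)\,dX=2\gamma(z_a-z)-K,\qquad K=2\int_0^XD\,dX .
\ee
The second derivative of $v^2$ with respect to $X$ is $2(G_X-Q)<-2\lambda$. Also $X\to\infty$ as $r\to0$, because $B$ is increasing. Provided the surface extends far enough inward, $v^2$ thus has exactly one further zero $X_1$, and this zero is simple. It is the pericenter, whose values we mark with the subscript $1$. The return trip mirrors the descent, so
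\be\label{integral}
\Delta\phi=2\int_0^{X_1}\frac{dX}{\sqrt{K_1Z-K}},\qquad Z=\frac{z_a-z}{z_a-z_1}.
\ee

We define the eccentricity as $\varepsilon=(r_a-r_1)/(r_a+r_1)$, so that
\be
\tau_1=\ln\frac{1+\varepsilon}{1-\varepsilon}.
\ee
Scaling $u_a$ and $w_a$ by a common factor scales $K$ by its square. For given $r_a$ and $\chi_a$, each eccentricity is therefore produced by exactly one launch speed. Equation \eqref{integral} is unchanged by this scaling, so we may normalize $B_a=1$ when evaluating it.

Finally, with $x=X/X_1$, the bound on the second derivative gives
\be\label{dom}
K_1Z-K\ge\lambda X_1^2\,x(1-x).
\ee
By dominated convergence in $x$, the angle $\Delta\phi$ depends continuously on $\tau_1$, on $\chi_a$, and on the functions $p(\tau)$ and $Q(\tau)$ in the uniform norm. The same estimate justifies each limit taken below.

\section{The minimal angular separation}\label{sec:min}

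We now prove the lower bound by a comparison argument of Sturm--Pr\"ufer type. On the descent, $0<\phi<\Delta\phi/2$, both $v$ and $D$ are positive. Define
\be
Y=\frac{v_\phi}{v}+\frac vD .
\ee
The speed $v$ vanishes at both ends, with $v_\phi>0$ at the apocenter and $v_\phi<0$ at the pericenter. Hence $Y$ runs from $+\infty$ to $-\infty$.

From Eq.~\eqref{orbit},
\be
D_\phi=Qv,\qquad v_{\phi\phi}=-\Big[Q+\chi(2+p\chi)\frac GD\Big]v .
\ee
It follows that
\begin{align}
Y_\phi+Y^2&=\frac{v_{\phi\phi}}{v}+\frac{3(G-D)}{D}+(1-Q)\frac{v^2}{D^2}\nonumber\\
&=-4+(1-Q)\Big(1+\frac{v^2}{D^2}\Big)+\big[3-\chi(2+p\chi)\big]\frac GD .
\end{align}
The last two terms are positive, because $Q<1$, $0<\chi<1$ and $p\le1$. Thus $Y_\phi>-4-Y^2$. The angle $\psi=\operatorname{arccot}(Y/2)$ goes from $0$ to $\pi$ during the descent, at the rate
\be
\psi_\phi=-\frac{2Y_\phi}{4+Y^2}<2 .
\ee
The descent therefore takes an azimuthal angle greater than $\pi/2$, and
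\be\label{lower}
\Delta\phi>180^\circ .
\ee
The argument applies also with $\lambda=0$, so this bound holds in the scalar approximation as well.

\subsection{The limit in the small slope regime}

We first identify what remains true of the $197^\circ$ minimum. On the fabric $p\le1/N$, and the expression \eqref{nu} increases with $p$. At $p=1/N$ it also increases with $\chi$. For $0<\chi<1$ we thus have
\begin{align}
\nu^2&<3+\frac1N-(1-\lambda)s^2\Big(1-\frac{c^2}{N}\Big)\nonumber\\
&=\frac{10}{3}-\frac{1-c}{N}\Big[(1-\lambda)(1+c)^2-\frac{2+c}{3}\Big].
\end{align}
The bracket is nonnegative if $\lambda\le1/3$, which includes the solid marble. In the circular limit, then,
\be
\Delta\phi>360^\circ\sqrt{3/10}\approx197.2^\circ
\ee
for all slopes, all central masses and all spins allowed by Eq.~\eqref{launch}.

At finite eccentricity this minimum is violated. Take $M=0$ and a spinless launch, and let $r_a\to0$ with $\varepsilon$ fixed. By Eqs.~\eqref{shape} and \eqref{pfab}, $c\to1$, $p\to1/3$ and $Q\to1$ uniformly along the orbit, while $\chi_a=c_a^2\to1$. The limiting solution of Eq.~\eqref{BD} is $B=D=h$, where $h=e^\tau$. Hence $X=h-1$ and $K=h^2-1$, and Eq.~\eqref{integral} tends to
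\be\label{Phi}
\Phi(\varepsilon)=2\int_1^{h_1}\left[(h_1^2-1)\frac{1-h^{-4/3}}{1-h_1^{-4/3}}-(h^2-1)\right]^{-1/2}dh .
\ee
This is the angular separation in the planar potential $r^{4/3}$, which Castelli proved to be monotonic in the eccentricity.\cite{Cas} By Eq.~\eqref{nu}, $\Phi\to2\pi\sqrt{3/10}$ as $\varepsilon\to0$. As $\varepsilon\to1$ with $x\in(0,1)$ fixed, we have $Z\to1$ and $K/X_1^2\to x^2$, so
\be
\Phi\to2\int_0^1\frac{dx}{\sqrt{1-x^2}}=\pi .
\ee
Both $197.2^\circ$ for nearly circular orbits and $180^\circ$ for all orbits are therefore best possible on the fabric.

\section{The maximal angular separation}\label{sec:max}

The upper bound and its limiting case involve the same type of integral. For an increasing function $f$ with $f(0)=0$, let
\be\label{Psi}
\Psi_f(\varepsilon)=\frac{2}{\sqrt\lambda}\int_0^1\frac{dx}{\sqrt{Z_f(x)-x^2}},\qquad
Z_f(x)=\frac{f^{-1}\big(xf(\tau_1)\big)}{\tau_1}.
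\ee
We need the two functions
\be
f_1(\tau)=\sinh(\sqrt\lambda\,\tau),\qquad f_2(\tau)=e^\tau\sinh(\beta\tau),\qquad\beta=\sqrt{1-\lambda}.
\ee
For each of them, $\eta(\tau)=\tau f_\tau/f$ increases strictly from $1$ to $\infty$. For fixed $y\in(0,1)$, the ratio
\be
\frac{f(y\tau_1)}{f(\tau_1)}=\exp\Big[-\int_y^1\eta(\xi\tau_1)\frac{d\xi}{\xi}\Big]
\ee
thus decreases strictly from $y$ to $0$ as $\tau_1$ goes from $0$ to $\infty$. Its inverse function $Z_f(x)$ accordingly increases strictly from $x$ to $1$. As $\varepsilon$ goes from $0$ to $1$, both $\Psi_{f_1}$ and $\Psi_{f_2}$ therefore decrease strictly from $2\pi/\sqrt\lambda$ to $\pi/\sqrt\lambda$. For a solid marble these limits are about $673.5^\circ$ and $336.7^\circ$.

We now bound the integrand of Eq.~\eqref{integral} in two steps. First, $K-\lambda X^2$ vanishes at $X=0$, has positive slope there, and is convex because $Q>\lambda$. Hence $K_1>\lambda X_1^2$ and
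\be
K-\lambda X^2\le x\,(K_1-\lambda X_1^2).
\ee
Moreover, $Z_X$ is proportional to the decreasing function $G$, so $Z>x$ for $0<x<1$. Together these give
\be\label{step1}
K_1Z-K\ge(K_1-\lambda X_1^2)(Z-x)+\lambda X_1^2(Z-x^2)>\lambda X_1^2(Z-x^2).
\ee

Second, we bound $Z$ from below. Its derivative $Z_\tau$ is proportional to $rz'$, which is nonincreasing in $\tau$ because $p\ge-1$. Thus $Z\ge\tau/\tau_1$. By Eq.~\eqref{inv} and $D_X>\lambda$, we also have
\be
X_{\tau\tau}=B_\tau\ge D\ge\lambda X .
\ee
The Wronskian $X_\tau f_1-X(f_1)_\tau$ vanishes at $\tau=0$ and has derivative $(X_{\tau\tau}-\lambda X)f_1\ge0$. It follows that $X/f_1$ is nondecreasing, so $x\le f_1(\tau)/f_1(\tau_1)$. Therefore
\be\label{step2}
Z\ge\frac{\tau}{\tau_1}\ge Z_{f_1}(x).
\ee

Inserting Eqs.~\eqref{step1} and \eqref{step2} into Eq.~\eqref{integral}, and recalling Eq.~\eqref{lower}, we arrive at our main result. \emph{On any surface satisfying Eq.~\eqref{class}, every orbit launched according to Eq.~\eqref{launch} obeys}
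\be\label{main}
\pi<\Delta\phi<\Psi_{f_1}(\varepsilon)<\frac{2\pi}{\sqrt\lambda}.
\ee
For $\lambda=2/7$ this contains Eq.~\eqref{window}. Since $336.7^\circ<360^\circ$, it also shows that all sufficiently eccentric orbits of a solid marble precess backward, whatever the central mass.

The range $|p|\le1$ cannot be enlarged among power laws $z'\propto r^p$. If $p>1$, spinless nearly circular orbits near the axis have $\nu^2\to3+p>4$. If $p<-1$, then $0<Q<\lambda$ wherever the surface is steep enough, so $\nu^2<\lambda$ for small $\chi$. The condition $\chi_a<1$ cannot be relaxed either, since near the bottom of a paraboloid $\nu^2\to1+\chi(2+\chi)$, which exceeds $4$ when $\chi>1$.

\subsection{The limit in the large slope regime}

For a spinless nearly circular orbit, $\chi=c^2$ and Eq.~\eqref{nu} becomes
\be\label{nu0}
\nu^2=3c^2+\lambda s^2+pc^2(1-\lambda s^2).
\ee
With Eq.~\eqref{pfab}, this is a single expression valid at all slopes. Deep in the well, $c\simeq r_0/\alpha M\to0$ and $p\to-1$. If $\lambda$ is set to zero, then $\nu^2\simeq2c^2$, which gives the divergence $\Delta\phi\simeq360^\circ\alpha M/(\sqrt2\,r_0)$ of Ref.~\onlinecite{MW}. For a rolling marble, however, the omitted term $\lambda s^2$ dominates, and $\nu^2\to\lambda$. This is the value for a vertical cylinder.

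Forward precession does still occur. For $\lambda=2/7$ and negligible $\sigma_0$, the condition $\nu<1$ becomes
\be
17c^4+19c^3+9c^2-5c-5<0 .
\ee
The polynomial has one positive root, $c\approx0.559$. Nearly circular spinless orbits thus precess forward exactly when $\theta$ exceeds about $56^\circ$, that is, when $\alpha M/r_0=\tan\theta-\sin\theta$ exceeds about $0.65$.

The deep-well limit can also be found at finite eccentricity. Take $M>0$ and a spinless launch, and let $r_a\to0$ with $\varepsilon$ fixed. Then $p\to-1$ and $Q\to\lambda$ uniformly along the orbit, while $\chi_a\to0$. In the limit, Eq.~\eqref{BD} gives $D=\lambda X$ and
\be
X_{\tau\tau}-2X_\tau+\lambda X=0,\qquad X(0)=0,\quad X_\tau(0)=1,
\ee
whose solution is $X=f_2(\tau)/\beta$. Also $K=\lambda X^2$ and $Z=\tau/\tau_1$. Equation \eqref{integral} then yields
\be\label{deep}
\lim_{r_a\to0}\Delta\phi=\Psi_{f_2}(\varepsilon).
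\ee
The limit is finite and independent of $M$, $\alpha$ and $\sigma_0$. Because $\Psi_{f_2}$ has the same end values as $\Psi_{f_1}$, the upper bound in Eq.~\eqref{main} is best possible both as $\varepsilon\to0$ and as $\varepsilon\to1$.

We can now give the full range of the angular separation. Fix a fabric with $\sigma_0>0$, and use spinless launches. The angle $\Delta\phi$ is continuous on the connected set of parameters $(M,r_a,\varepsilon)$ with $M\ge0$. By Eqs.~\eqref{Phi}, \eqref{main} and \eqref{deep}, its range is exactly the open interval $(\pi,2\pi/\sqrt\lambda)$. In particular, for a solid marble, a suitable mass and spinless launch produce a path that closes after $l$ revolutions and $j$ radial oscillations if and only if
\be
\frac12<\frac lj<\sqrt{\frac72}\,.
\ee

\section{Conclusion}

We have shown that a solid marble launched with zero or moderate spin on a warped spandex fabric has an angular separation between $180^\circ$ and $360^\circ\sqrt{7/2}$, and that this interval is filled. The bounds use only the inequality $|rz''|\le z'$, so they are insensitive to the size of the marble, to a pre-stretch, and to stiffening of the fabric. The minimum of $197^\circ$ belongs to the circular limit, where it holds at every slope. The deep-well divergence is an effect of the scalar approximation, and is replaced by the finite limit \eqref{deep}.

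These results concern ideal rolling, and we have not compared them with measurements. A real marble may slip or leave the surface on a steep, eccentric orbit. This does not remove the orbits that approach the upper bound: on a spinless circular orbit, the ratio of the friction force to the normal force is $\lambda sc/(1-\lambda s^2)$, which tends to zero deep in the well. We have not determined the exact range of $\Delta\phi$ at each fixed eccentricity. In particular, we leave open whether $\Phi(\varepsilon)$ is its lower end.

\appendix
\section{An innermost stable circular orbit and the comparison with general relativity}

For nearly circular orbits about a Schwarzschild mass,\cite{MW}
\be\label{GR}
\Delta\phi=360^\circ\,(1-r_{\rm ISCO}/r_0)^{-1/2},
\ee
where $r_{\rm ISCO}$ is the radius of the innermost stable circular orbit. Equation \eqref{main} rules out any such divergence for launches obeying Eq.~\eqref{launch}. We show here that it does occur for a marble with enough spin.

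Neglect $\sigma_0$, so that $p=-1/N$ and $r=\alpha Mc/[s(1-c)]$. The radius is then an increasing function of $c\in(0,1)$, with positive derivative. Consider the circular orbits with $u>0$ and a fixed spin $w>0$, for which $\chi>c^2$. The condition $G=D$ gives $u^2=\gamma rsc/\chi$. Inserting this into $\chi-c^2=\lambda scw/u$, we obtain
\be\label{H}
H(\chi,c)\equiv\frac{(\chi-c^2)^2}{\chi\,s^2(1-c)}=W,\qquad W=\frac{\lambda^2w^2}{\gamma\alpha M}.
\ee
For $\chi>c^2$, the function $H$ increases from $0$ to $\infty$, with $\partial H/\partial\chi>0$. There is therefore exactly one such orbit at each radius.

Equation \eqref{nu} was derived without using Eq.~\eqref{launch}, and here it factors as
\be
\nu^2=\frac{(\chi_+-\chi)(\chi-\chi_-)}{N},\qquad\chi_\pm=N\pm\sqrt{N^2+NQ}.
\ee
Since $\chi_-<0$, it follows that $\nu^2$ is a positive continuous multiple of $W_+(c)-W$, where $W_+(c)=H(\chi_+,c)$. The orbit is stable against radial oscillations when $\nu^2>0$ and unstable when $\nu^2<0$.

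It remains to show that $W_+$ is increasing. With $p=-1/N$, Eq.~\eqref{Q} reads
\be
Q=\lambda+(1-\lambda)\frac{c^3(1+2c)}{N},
\ee
which increases with $c$ because $c^2/N$ does. Using $2N+Q\ge2\sqrt{N^2+NQ}$, we find $d\chi_+/dc\ge2\,dN/dc=2+4c$. Consequently
\be
\frac{d}{dc}\,\frac{\chi_+-c^2}{\sqrt{\chi_+}}=\frac{1}{2\sqrt{\chi_+}}\Big[\Big(1+\frac{c^2}{\chi_+}\Big)\frac{d\chi_+}{dc}-4c\Big]>0 .
\ee
The factor $s^2(1-c)$ in Eq.~\eqref{H} decreases with $c$, so $dW_+/dc>0$. Finally, $W_+\to1+\sqrt{1+\lambda}$ as $c\to0$, and $W_+\to\infty$ as $c\to1$.

All of these circular orbits are therefore stable if $W\le1+\sqrt{1+\lambda}$. For larger $W$ there is a unique radius $r_*$ such that they are stable for $r_0>r_*$ and unstable for $r_0<r_*$. For a solid marble, this happens exactly when
\be
w^2>\frac{35}{4}\Big(1+\frac{3}{\sqrt7}\Big)g\alpha M,\qquad\text{or}\qquad w\gtrsim4.32\sqrt{g\alpha M}.
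\ee
The zero of $\nu^2$ at $r_*$ is simple, because $dW_+/dc>0$. As $r_0$ decreases to $r_*$, we thus have
\be
\Delta\phi\simeq C\,(r_0-r_*)^{-1/2}
\ee
for some constant $C>0$. The divergence occurs at a nonzero radius and with the exponent $-1/2$, as in Eq.~\eqref{GR}. The $1/r_0$ divergence of the scalar approximation has neither property.

\end{document}
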